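# A short proof of cloaking by complementary media at every frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen and L. H. Nguyen proved that a complementary medium cloaks an object for the Helmholtz equation at any fixed frequency. We give a short, self-contained proof that works in every dimension $d\ge2$. Composing test functions with a folding map gives an exact equation for the cloaking error. Comparison with one fixed lossy problem gives the a priori bound. The quantitative unique continuation we need is proved with a single multiplier.

## 1. Introduction

### The theorem

Write $B_t=\{x\in\mathbb R^d:|x|<t\}$, where $d\ge2$. We take the radius $r_2$ of [1] as the unit of length, so that the three radii of [1] are $\frac12$, $1$ and $2$. Put
$$S=\{\tfrac12<|x|<1\},\qquad D=\{1<|x|<2\},\qquad F(x)=x/|x|^2 .$$

Let $1<\gamma<2$. The object is described by a real symmetric matrix $a$ and a bounded real function $\sigma$ on $\{|x|\ge1\}$. We assume that $a$ is Lipschitz with constant $L$, and that
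$$\Lambda^{-1}I\le a\le\Lambda I,\qquad (a,\sigma)=(I,1)\ \text{ for }|x|>\gamma .$$
The object together with its cloak is the medium
$$
(A,\Sigma)=\begin{cases}(a,\sigma)&\text{for }|x|>1,\\ (F_*a,F_*\sigma)&\text{in }S,\\ (4^{d-2}I,\,4^d)&\text{in }B_{1/2},\end{cases}
\qquad
s_\delta=\begin{cases}-1+i\delta&\text{in }S,\\ 1&\text{elsewhere,}\end{cases}
$$
where
$$(F_*a)\circ F=\frac{DF\,a\,DF^T}{|\det DF|},\qquad (F_*\sigma)\circ F=\frac{\sigma}{|\det DF|}.$$

Let $\Omega\supset\overline B_2$ be bounded and open, and let $k\ge0$. Assume that $\Delta+k^2$ is injective on $H^1_0(\Omega)$. By the Fredholm alternative, it is then an isomorphism onto $H^{-1}(\Omega)$. Given $f\in L^2(\Omega)$ vanishing in $B_2$, consider
$$T_\delta u_\delta:=\operatorname{div}(s_\delta A\nabla u_\delta)+k^2s_0\Sigma u_\delta=f,\qquad \Delta u+k^2u=f,\qquad u_\delta,u\in H_0^1(\Omega).$$

**Theorem 1.** *For $0<\delta\le1$, the solution $u_\delta$ exists and is unique. There is $\gamma_0>1$, depending only on $d,\Lambda,L$, such that if $1<\gamma<\gamma_0$, then*
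$$u_\delta\to u\quad\text{strongly in }H^1(\Omega\setminus\overline B_2)\text{ as }\delta\to0 .$$
*More precisely, there is $p=p(d,\Lambda,L)\ge1$ such that*
$$\|u_\delta-u\|_{H^1(\Omega\setminus\overline B_2)}\le C\delta^{2\alpha-1}\|f\|_{L^2}\qquad\text{whenever}\quad \frac12<\alpha<\frac{\gamma^{-p}-2^{-p}}{1-2^{-p}},\tag{1}$$
*with $C$ independent of $\delta$ and $f$. One can therefore take $\gamma_0=\big(2/(1+2^{-p})\big)^{1/p}$.*

This contains the main theorem of [1], its Theorem 1, which asserts weak convergence for $d=2,3$. As there, $\gamma_0$ does not depend on $k$, $\sigma$, $\Omega$ or $f$.

We have made explicit some conventions of [1]. The Lipschitz constant enters in scale-invariant form, as in [1, §2.1]. The proof in [1] also uses that $\Omega$ is bounded, $a$ is symmetric and $\sigma$ is real. The last condition is needed when taking the imaginary part of the energy identity, where the object and its mirror image would otherwise contribute with opposite signs.

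### Previous work

Lai, Chen, Zhang and Chan [2] proposed cloaking by complementary media. Nguyen [3] proved it for $k=0$, using reflections and his technique of removing the localized singularity. Nguyen and Nguyen [1] treated all frequencies. Their proof uses a three spheres inequality derived through five lemmas, a stability estimate proved by contradiction, an auxiliary Robin problem, and Bessel expansions that isolate the resonant part of the field.

The simplest form of this method that I know is in Nguyen's survey [4, §§2–3]. It replaces the expansions by an alternating sum of the field and its two reflections. This sum is truncated at a sphere, and the resulting jumps are estimated by a three spheres inequality. That inequality and the stability lemma are still needed. The survey also improves the convergence rates by keeping only the imaginary part of the source term in the energy identity.

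For the unique continuation step, Baldassari and Vessella [5] give a direct proof of the classical Carleman estimate [6] for Lipschitz coefficients and general pseudoconvex weights.

### What is new

The contribution is the proof. Each of the three parts of the earlier argument is replaced by a simpler one.

| Task | Earlier arguments | This paper |
|---|---|---|
| Remove the resonant field | Robin corrector and Bessel series [1], or truncation and jump estimates in $H^{\pm1/2}$ [4] | One choice of test function gives the exact equation (7), with no jumps |
| Bound $u_\delta$ in $\Omega$ | Compactness and contradiction [1, 4] | The one-line identity (11) |
| Propagate smallness | Five lemmas and two transmission problems [1], or operator splitting, a second multiplier and pseudoconvexity [5] | One multiplier, one Dirichlet problem and one cutoff |

Several ideas are borrowed. The reflections, their alternating sum and the use of the imaginary part are Nguyen's. The untruncated sum appears in his treatment of superlensing [4, §2], where the annulus is homogeneous. Here we keep it inside the object as well. Folded geometries appear in [7]. The Carleman weight is that of [1], which follows Protter [8], and the multiplier adapts the radial energy method of Cardoso–Vodev [9] and Datchev [10]. Removing rough data by solving a well-posed problem is a standard device [11]. I do not claim the Carleman inequality itself, or the rate in (1), as new.

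Besides elementary facts about Sobolev spaces, we use only Lax–Milgram, the Fredholm alternative and interior regularity. The last says that if $M$ is Lipschitz and uniformly elliptic, $y\in H^1$ and $\operatorname{div}(M\nabla y)\in L^2$, then $y\in H^2_{\rm loc}$ [12, Theorem 8.8]. No unique continuation theorem is quoted.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement: it recovers the three spheres inequality of [1], with a necessary correction.

## 2. Propagation of smallness

Let $r=|x|$ and $G=\{r_-<r<r_+\}$, where $0<r_-<r_+<\infty$. Let $M$ be a real symmetric Lipschitz matrix on $G$ with
$$\Lambda^{-1}I\le M\le\Lambda I,\qquad r|\nabla M|\le L_0 .$$
Write $\Delta_My=\operatorname{div}(M\nabla y)$ and $[y]=|y|+|\nabla y|$. In this section, unlabelled norms are those of $L^2(G)$.

**Lemma 2.** *There is $p=p(d,\Lambda,L_0)\ge1$ such that, with $\phi(r)=r^{-p}/p$,*
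$$\tau^{1/2}\big\|e^{\tau\phi}[y]\big\|\le C\big\|e^{\tau\phi}\Delta_My\big\|$$
*for all $\tau\ge\tau_0$ and all $y\in H^2(G)$ with compact support in $G$. The constants $C$ and $\tau_0$ depend only on $d,\Lambda,L_0$ and upper bounds for $r_+$ and $1/r_-$.*

*Proof.* By density, and by treating real and imaginary parts separately, we may assume that $y$ is smooth and real. Put
$$z=e^{\tau\phi}y,\qquad m=p+2,\qquad b=Mx,\qquad \mu=b\cdot x\ge r^2/\Lambda .$$
Since $\nabla\phi=-r^{-m}x$,
$$Pz:=\Delta_Mz+2\tau r^{-m}\,b\cdot\nabla z+\tau^2r^{-2m}\mu z=e^{\tau\phi}\Delta_My+\tau(\Delta_M\phi)z. \tag{2}$$
We multiply the three terms of $Pz$ by $2X\cdot\nabla z$, where $X=r^mb$, and integrate. Below, $K$ depends only on $d,\Lambda,L_0$, and not on $p$.

For the first term, two integrations by parts give Rellich's identity, with summation over repeated indices:
$$2\int(X\cdot\nabla z)\,\Delta_Mz=\int\big(\operatorname{div}(M_{ij}X)-2M_{il}\,\partial_lX_j\big)\,\partial_iz\,\partial_jz .$$
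The terms in which the derivative falls on $r^m$ add up to
$$mr^{m-2}\big(\mu\,M\nabla z\cdot\nabla z-2(b\cdot\nabla z)^2\big).$$
The others are bounded in absolute value by $Kr^m|\nabla z|^2$. So the first term contributes at least
$$(m\Lambda^{-2}-K)\int r^m|\nabla z|^2-2m\int r^p(b\cdot\nabla z)^2 .$$

The second term contributes $4\tau\int(b\cdot\nabla z)^2$.

Since $|\operatorname{div}(\mu b)|\le Kr^2$, the third term contributes
$$\tau^2\int r^{-m}\mu\,b\cdot\nabla(z^2)=\tau^2\int\big(mr^{-m-2}\mu^2-r^{-m}\operatorname{div}(\mu b)\big)z^2\ge(m\Lambda^{-2}-K)\,\tau^2\int r^{-p}z^2 .$$

Fix $p=\Lambda^2(K+1)$, so that $m\Lambda^{-2}-K\ge1$. For $\tau\ge mr_+^p$, adding the three contributions gives
$$\int\big(r^m|\nabla z|^2+\tau^2r^{-p}z^2\big)\le\int\big(2r^m(b\cdot\nabla z)Pz-2\tau(b\cdot\nabla z)^2\big)\le\frac1{2\tau}\int r^{2m}(Pz)^2 .$$
By (2), and because $\Delta_M\phi$ is bounded,
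$$\tau^{1/2}\big(\|\nabla z\|+\tau\|z\|\big)\le C\|e^{\tau\phi}\Delta_My\|+C\tau\|z\| .$$
For large $\tau$, the last term is absorbed on the left. Finally, $e^{\tau\phi}[y]\le C(|\nabla z|+\tau|z|)$. ∎

**Lemma 3.** *Let $p$ be as in Lemma 2, and let*
$$r_-<R<\rho<r_+,\qquad 0<\alpha<\frac{\rho^{-p}-r_+^{-p}}{R^{-p}-r_+^{-p}} . \tag{3}$$
*Suppose that $w\in H^1(G)$ vanishes for $r<R$, and that $\Delta_Mw=g+\eta$ with $|g|\le c[w]$ and $\eta\in H^{-1}(G)$. Then*
$$\|w\|_{H^1(G\cap B_\rho)}\le C\,\|\eta\|_{H^{-1}(G)}^{\alpha}\big(\|w\|_{H^1(G)}+\|\eta\|_{H^{-1}(G)}\big)^{1-\alpha},\tag{4}$$
*where $C$ depends only on $d,\Lambda,L_0,c$ and the parameters in (3).*

*Proof.* Normalize so that $\|w\|_{H^1}+\|\eta\|_{H^{-1}}=1$, and put $\varepsilon=\|\eta\|_{H^{-1}}\le1$. By Lax–Milgram there is $\zeta\in H_0^1(G)$ with $\Delta_M\zeta=\eta$ and $\|\zeta\|_{H^1}\le C\varepsilon$. Then $\Delta_M(w-\zeta)=g\in L^2$, so $w-\zeta\in H^2_{\rm loc}(G)$.

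By (3), we can choose $t_-\in(r_-,R)$ close to $R$ and $t_+\in(\rho,r_+)$ close to $r_+$ so that
$$\frac{\phi(\rho)-\phi(t_+)}{\phi(t_-)-\phi(t_+)}\ge\alpha .$$
Take $\chi\in C_c^\infty(\{t_-<r<r_+\})$ equal to $1$ for $R\le r\le t_+$, and put $y=\chi(w-\zeta)$. Considering the regions $r<R$, $R<r<t_+$ and $r>t_+$ separately, we find
$$|\Delta_My|\le c[y]+C[\zeta]\mathbf 1_{r>t_-}+C[w]\mathbf 1_{r>t_+}.$$
Apply Lemma 2. For $\tau\ge\tau_1$, with $\tau_1$ large enough in terms of $c$, the term $c[y]$ is absorbed. Since $\phi$ is decreasing, we obtain
$$\|w-\zeta\|_{H^1(\{R<r<\rho\})}\le Ce^{-\tau(\phi(\rho)-\phi(t_+))}\Big(\varepsilon e^{\tau(\phi(t_-)-\phi(t_+))}+1\Big).$$
Choose
$$\tau=\tau_1+\frac{\log(1/\varepsilon)}{\phi(t_-)-\phi(t_+)},$$
or let $\tau\to\infty$ if $\varepsilon=0$. The right side is then at most $C\varepsilon^\alpha$. Adding back $\zeta$ proves (4). ∎

The range of $\alpha$ in (3) does not depend on $c$. This is why $\gamma_0$ will not depend on the frequency.

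## 3. Proof of Theorem 1

Let $0<\delta\le1$, and let $v\in H_0^1(\Omega)$ be any solution of $T_\delta v=f$. That is,
$$\int_\Omega\big(s_\delta A\nabla v\cdot\nabla\varphi-k^2s_0\Sigma v\varphi\big)=-\int_\Omega f\varphi\qquad\text{for all }\varphi\in H_0^1(\Omega). \tag{5}$$
Constants in this section are independent of $\delta$, $f$ and $v$.

### Step 1. Folding

Put $v_1=v\circ F$ on $D$ and $v_2=v(\cdot/4)$ on $B_2$. Define
$$
w=\begin{cases}v-v_1&\text{in }D,\\0&\text{in }B_1,\end{cases}\qquad
U=\begin{cases}v&\text{in }\Omega\setminus B_2,\\ v_2+w&\text{in }B_2,\end{cases}\qquad
h=i\delta\,\mathbf 1_D\,a\nabla v_1 .
$$
Since $v_1=v$ on $\partial B_1$ and $v_1=v_2$ on $\partial B_2$, we have $w\in H^1(B_2)$ and $U\in H_0^1(\Omega)$.

The folding map
$$\Phi(x)=\begin{cases}x&\text{for }|x|\ge1,\\ F(x)&\text{for }\frac12\le|x|\le1,\\ 4x&\text{for }|x|\le\frac12\end{cases}$$
is Lipschitz. For $\psi\in C_c^\infty(\Omega)$, take $\varphi=\psi\circ\Phi$ in (5), and change variables by $\Phi$ in $S$ and in $B_{1/2}$. By the definition of $(A,\Sigma)$, the shell $S$ contributes
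$$-\int_D(a\nabla v_1\cdot\nabla\psi-k^2\sigma v_1\psi)+\int_Dh\cdot\nabla\psi,$$
and $B_{1/2}$ contributes $\int_{B_2}(\nabla v_2\cdot\nabla\psi-k^2v_2\psi)$. Hence
$$
\begin{aligned}
\int_{\Omega\setminus B_2}(\nabla v\cdot\nabla\psi-k^2v\psi)&+\int_D\big((a\nabla w+h)\cdot\nabla\psi-k^2\sigma w\psi\big)\\
&+\int_{B_2}(\nabla v_2\cdot\nabla\psi-k^2v_2\psi)=-\int_\Omega f\psi .
\end{aligned}\tag{6}
$$
Write $a=I+(a-I)$ and $\sigma=1+(\sigma-1)$, and subtract the equation for $u$. This gives
$$(\Delta+k^2)(U-u)=-\operatorname{div}\big((a-I)\nabla w+h\big)-k^2(\sigma-1)w\qquad\text{in }\Omega. \tag{7}$$
The terms containing $w$ are extended by zero outside $D$. They are supported in the object $\{1\le|x|\le\gamma\}$.

If $\psi\in C_c^\infty(B_2)$, then $\psi\circ\Phi$ vanishes near $\partial B_{1/2}$. So we may also use the test function $\varphi=(\psi\circ\Phi)\mathbf 1_{|x|>1/2}$. In the same computation only the integral over $D$ in (6) remains, and the right side is zero. Thus
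$$\operatorname{div}(a\nabla w)+k^2\sigma w=-\operatorname{div}h\qquad\text{in }B_2. \tag{8}$$
The values assigned to $a$ and $\sigma$ in $B_1$ do not matter here, because $w=0$ there.

### Step 2. The error is small compared with the field

On $G=\{\frac12<|x|<2\}$, put $M(x)=a(x)$ for $|x|\ge1$ and $M(x)=a(x/|x|)$ for $|x|<1$. This matrix satisfies the assumptions of Section 2 with $L_0=2L$. Lemma 2 then fixes $p=p(d,\Lambda,L)$.

By their definitions,
$$\|w\|_{H^1(B_2)}\le C\|v\|_{H^1(\Omega)},\qquad \|h\|_{L^2}\le C\delta\|v\|_{H^1(\Omega)} .$$
Let $0<\alpha<(\gamma^{-p}-2^{-p})/(1-2^{-p})$. Apply Lemma 3 to (8), with $R=1$, $\rho=\gamma$, $g=-k^2\sigma w$ and $\eta=-\operatorname{div}h$. It gives
$$\|w\|_{H^1(B_\gamma)}\le C\delta^\alpha\|v\|_{H^1(\Omega)} .$$
The right side of (7) therefore has $H^{-1}(\Omega)$ norm at most $C\delta^\alpha\|v\|_{H^1(\Omega)}$. Since $\Delta+k^2$ is invertible and $U=v$ outside $B_2$,
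$$E:=\|v-u\|_{H^1(\Omega\setminus\overline B_2)}\le C\delta^\alpha\|v\|_{H^1(\Omega)} . \tag{9}$$

### Step 3. Energy and solvability

Take $\varphi=\bar v$ in (5), and take imaginary parts. The number $\int f\bar u=\int(k^2|u|^2-|\nabla u|^2)$ is real, and $f$ vanishes in $B_2$. Hence
$$\delta\int_SA\nabla v\cdot\nabla\bar v=-\operatorname{Im}\int_\Omega f\,\overline{(v-u)}\le\|f\|_{L^2}\,E . \tag{10}$$

We now check that $T_\delta:H_0^1(\Omega)\to H^{-1}(\Omega)$ is an isomorphism. We have $\operatorname{Re}\big((1-2i/\delta)s_\delta\big)=1$ everywhere, so the principal part of $T_\delta$ is invertible by Lax–Milgram. The zeroth-order part is compact. It therefore suffices to prove injectivity.

Suppose $f=0$, so that $u=0$. By (10), $v$ is constant in $S$, and so $h=0$. Lemma 3, applied to (8) for every $\rho\in(1,2)$, gives $w=0$. Then (7) gives $U=0$, so $v$ vanishes outside $B_2$ and in $B_{1/2}$. Its constant value in $S$ must then be zero, and $v=w+v_1=0$ in $D$. Thus $v=0$.

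This proves that $u_\delta$ exists and is unique for $0<\delta\le1$.

### Step 4. Conclusion

Let $v=u_\delta$. Since $s_1-s_\delta=i(1-\delta)\mathbf 1_S$,
$$T_1v=f+i(1-\delta)\operatorname{div}(\mathbf 1_SA\nabla v). \tag{11}$$
The operator $T_1$ is invertible and does not depend on $\delta$. Using (10), we get
$$\|v\|_{H^1(\Omega)}^2\le C\big(\|f\|_{L^2}^2+\|\nabla v\|_{L^2(S)}^2\big)\le C\big(\|f\|_{L^2}^2+\delta^{-1}\|f\|_{L^2}E\big).$$
Inserting this into (9) gives
$$E^2\le C\delta^{2\alpha}\|f\|_{L^2}^2+C\delta^{2\alpha-1}\|f\|_{L^2}E .$$
Since $\delta^\alpha\le\delta^{2\alpha-1}$, it follows that $E\le C\delta^{2\alpha-1}\|f\|_{L^2}$, which is (1). The interval for $\alpha$ in (1) is nonempty exactly when $\gamma<\gamma_0$. Theorem 1 is proved. ∎

## 4. Supplement: the three spheres inequality

The proof above does not use the three spheres inequality of [1], but Lemma 3 also yields it.

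Let $0<R_*<R_1<R_2<R_3<R^*$, with $\lambda_0R_1<R_2<R_3/\lambda_0$ for some $\lambda_0>1$. Let $M$ be real, symmetric and Lipschitz on $B_{R^*}$, with $\Lambda^{-1}I\le M\le\Lambda I$. Put $L_0=R^*\operatorname{Lip}(M)$ and $Y=\{R_1<r<R_3\}$.

**Proposition 4.** *There is $q=q(d,\Lambda,L_0)\ge1$ with the following property. Suppose that $v\in H^1(Y)$ satisfies $|\Delta_Mv|\le c[v]$. Put*
$$n_j=\|v\|_{H^{1/2}(\partial B_{R_j})}+\|M\nabla v\cdot\nu\|_{H^{-1/2}(\partial B_{R_j})},\qquad \alpha_q=\frac{R_2^{-q}-R_3^{-q}}{R_1^{-q}-R_3^{-q}} .$$
*Then*
$$n_2\le C\,n_1^{\alpha_q}(n_1+n_3)^{1-\alpha_q}, \tag{12}$$
*where $C$ depends only on $d,\Lambda,L_0,c,R_*,R^*,\lambda_0$.*

*Proof.* Extend $M$ outside $B_{R^*}$ to be constant along rays. Take $p$ from Lemma 2 and put $q=2p$. Then
$$\alpha_q=\alpha_p\,\frac{R_2^{-p}+R_3^{-p}}{R_1^{-p}+R_3^{-p}}<\alpha_p .$$
Write $\Delta_Mv=\ell v$, where $\ell$ is a linear first-order operator with measurable coefficients bounded by $c$. For $j=1,3$, choose $e_j\in H^1(Y)$ with trace $v$ on $\partial B_{R_j}$, trace zero on the other boundary sphere, and $\|e_j\|_{H^1}\le Cn_j$.

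We apply Lemma 3 twice, with $R=R_1$, to functions $w=(v-e)\mathbf 1_Y$. In both cases, Green's formula shows that $\eta=\Delta_Mw-\ell w$ is given by
$$\langle\eta,\psi\rangle=\int_Y\big(M\nabla e\cdot\nabla\psi+(\ell e)\psi\big)-\langle M\nabla v\cdot\nu,\psi\rangle_{\partial Y},\qquad\psi\in C_c^\infty(G),$$
where $\nu$ is the outward normal of $Y$.

First take $e=e_1+e_3$, $G=\{R_1/2<r<2R_3\}$ and $\rho=R_3$, and let $\alpha$ be half the upper bound in (3). Then $\|\eta\|_{H^{-1}}\le C(n_1+n_3)$. The left side of (4) is the full norm of $w$, so (4) implies $\|w\|_{H^1}\le C\|\eta\|_{H^{-1}}$. Hence
$$\|v\|_{H^1(Y)}\le C(n_1+n_3).$$

Next take $e=e_1$, $G=\{R_1/2<r<R_3\}$, $\rho=R_2$ and $\alpha=\alpha_q$. Now $\|\eta\|_{H^{-1}}\le Cn_1$, so (4) bounds $\|v\|_{H^1(Y\cap B_{R_2})}$ by the right side of (12). The trace theorem and Green's formula give $n_2\le C\|v\|_{H^1(Y\cap B_{R_2})}$, which proves (12).

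In both applications the parameters stay in a compact subset of the open set (3), determined by $p,R_*,R^*,\lambda_0$. So the gaps $R-t_-$ and $r_+-t_+$ in the proof of Lemma 3 can be bounded below uniformly. This gives the stated dependence of $C$. ∎

**Remark.** Theorem 2 of [1] states (12) with $n_3$ in place of $n_1+n_3$. The two forms are equivalent when $n_1\le n_3$, which is the case proved in detail there, and (12) suffices for the application in [1].

Without such a restriction the stronger form is false. Take $d=2$, $M=I$ and $v=r^{-N}e^{iN\theta}$, so that $n_j\asymp N^{1/2}R_j^{-N}$. As $N\to\infty$, an inequality $n_2\le Cn_1^\alpha n_3^{1-\alpha}$ forces
$$\alpha\ge\frac{\log(R_3/R_2)}{\log(R_3/R_1)} .$$
By strict convexity of $t\mapsto e^{-qt}$, the exponent $\alpha_q$ is smaller than this for every $q>0$.
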